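\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cl}{Corollary}
\newtheorem{lm}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\BigO}{O}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\tr}{tr}

\title{Smoothness and non-collapsing of synthetic Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E20, 53C23}
\keywords{Ricci flow, metric measure space, harmonic coordinate}

\begin{document}

\begin{abstract}
In this paper, we prove that every rough Ricci flow of metric measure spaces, in the sense of Erbar, Li and Schultz, is a smooth Ricci flow up to time-dependent isometries. We obtain a uniform harmonic radius from $\mathcal{C}^{0}$ control of the metrics, and then bootstrap the regularity in coordinates solving the heat equation. As an application, we confirm their conjecture that the measure of a non-collapsed rough Ricci flow is a multiple of the Hausdorff measure. We also show that the same conjecture for weak Ricci flows fails in every dimension $n\geq4$.
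\end{abstract}

\maketitle

\section{Introduction}

Given a family of Riemannian metrics $g_{t}$ and measures $e^{-f_{t}}\vol_{g_{t}}$ on a manifold, we call it a \textit{weighted Ricci flow} if
\begin{equation}\label{eq-wrf}
\partial_{t}g=-2\Ric_{f},\qquad \Ric_{f}:=\Ric+\Hess f.
\end{equation}
The stationary solutions are the gradient steady Ricci solitons, and a general solution differs from Hamilton's Ricci flow \cite{H82} by the flow of $\nabla f_{t}$. Since Ricci flows develop singularities, it is natural to look for a formulation of \eqref{eq-wrf} that involves only distances and measures, and to ask how singular its solutions can be.

\vskip0.2cm
The inequality $\partial_{t}g\geq-2\Ric_{f}$ was characterized through optimal transport by McCann--Topping, Sturm and Kopfer--Sturm \cite{MT10,S18,KS18}. Haslhofer and Naber characterized the equation itself on path space \cite{HN18}. Building on Sturm's synthetic upper Ricci bounds \cite{S21}, Erbar, Li and Schultz \cite{ELS25} gave two definitions of Ricci flow for metric measure spaces: \textit{rough} flows, defined through the heat kernel, and \textit{weak} flows, defined through the entropy. Both agree with \eqref{eq-wrf} on families that are already known to be smooth. Beyond the smooth case, the literature treats specific singularities. Among cones and spherical suspensions, the rough condition singles out the Euclidean space and the round sphere \cite{ES21,ELS25}, while the weak condition allows conical points; see also \cite{L26}.

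\vskip0.2cm
Our first result determines the structure of all rough Ricci flows. Let $I$ be an open interval and let $(X,d_{t},\m_{t})_{t\in I}$ be metric measure spaces with full support, where $X$ is not a point. The following assumptions from \cite{KS18} are part of the definition:
\begin{itemize}
\item[\textbf{(A0)}] Each $(X,d_{t},\m_{t})$ is an $\RCD(K,N)$ space, with $K\in\R$ and $N<\infty$ fixed.
\item[\textbf{(A1)}] $|\log(d_{t}/d_{s})|\leq L|t-s|$, and $\m_{t}=e^{-\psi_{t}}\m$ for a bounded function $\psi$ with $|\psi_{t}(x)-\psi_{s}(y)|\leq L(|t-s|+d_{t}(x,y))$.
\end{itemize}
They provide the propagator $P_{t,s}$ of $\partial_{t}u=\Delta_{t}u$ and its dual $\hat P_{t,s}$ on probability measures. Denote $\nu_{x,t;s}:=\hat P_{t,s}\delta_{x}$. Let $W_{t}$ be the quadratic Wasserstein distance of $d_{t}$, and $\Ent_{t}$ the entropy relative to $\m_{t}$.

\begin{df}[\cite{ELS25}]
A family satisfying \textbf{(A0)} and \textbf{(A1)} is a \textit{rough Ricci flow} if the following two conditions hold. First, for all $s<t$ and $x,y\in X$,
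\begin{equation}\label{eq-super}
W_{s}(\nu_{x,t;s},\nu_{y,t;s})\leq d_{t}(x,y).
\end{equation}
Second, for a.e.\ $t$ and every $\epsilon>0$, there is an open cover of $X$ such that
\begin{equation}\label{eq-sub}
W_{s}^{2}(\nu_{x,t;s},\nu_{y,t;s})\geq(1-\epsilon(t-s))\,d_{t}^{2}(x,y)
\end{equation}
whenever $x,y$ lie in one member of the cover and $s<t$ is close enough to $t$, depending on $x,y$. The flow is \textit{non-collapsed} if, for some $N'<\infty$,
\begin{multline}\label{eq-Nsuper}
W_{s}^{2}(\hat P_{t,s}\mu,\hat P_{t,s}\nu)\leq W_{t}^{2}(\mu,\nu)\\
-\frac{2}{N'}\int_{s}^{t}\big[\Ent_{r}(\hat P_{t,r}\mu)-\Ent_{r}(\hat P_{t,r}\nu)\big]^{2}dr
\end{multline}
for all $s<t$ and all probability measures $\mu,\nu$ with finite second moment.
\end{df}

\begin{thm}\label{thm-smooth}
Let $(X,d_{t},\m_{t})_{t\in I}$ be a rough Ricci flow. Then there are a smooth manifold $\M^{n}$ without boundary, $n\leq N$, a smooth complete solution $(g_{t})_{t\in I}$ of $\partial_{t}g=-2\Ric$ on $\M$, and isometries $\Phi_{t}:(\M,d_{g_{t}})\rightarrow(X,d_{t})$ with the following properties:
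\begin{enumerate}
\item $\Phi_{t}^{*}\m_{t}=e^{-f_{t}}\vol_{g_{t}}$, where $f$ is continuous, $f_{t}\in\mathcal{C}^{1,1}_{\mathrm{loc}}(\M)$, and
\[
|\nabla f_{t}|^{2}\leq N(L-K),\qquad -Lg_{t}\leq\Ric+\Hess f_{t}\leq Lg_{t}\quad\text{a.e.}
\]
\item For every $x\in X$, the curve $t\mapsto\Phi_{t}^{-1}(x)$ is an integral curve of $-\nabla f_{t}$.
\end{enumerate}
\end{thm}

No manifold structure is assumed here, and the cover in \eqref{eq-sub} may depend arbitrarily on $t$. Conversely, smooth weighted Ricci flows on closed manifolds satisfy \eqref{eq-super} and \eqref{eq-sub} by \cite[Theorem 1.1]{ELS25}.

\vskip0.2cm
Erbar, Li and Schultz conjectured that for a non-collapsed rough or weak Ricci flow, $\m_{t}$ is a multiple of the Hausdorff measure of $d_{t}$ for a.e.\ $t$ \cite[Section 1.1]{ELS25}. We confirm the rough case in a stronger form.

\begin{cl}\label{cl-conj}
Let $(X,d_{t},\m_{t})_{t\in I}$ be a non-collapsed rough Ricci flow. Then $\m_{t}=c_{t}\mathcal{H}^{n}_{d_{t}}$ for every $t\in I$, where $c_{t}>0$ is a constant. Moreover, $X$ has a smooth structure, independent of $t$, in which $d_{t}$ is the distance of a smooth Ricci flow.
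\end{cl}

Another application is uniqueness.

\begin{cl}\label{cl-unique}
If two compact rough Ricci flows on $I$ are isometric at one time, then they are isometric at every time.
\end{cl}

For weak Ricci flows the conjecture is false, even among static families. We recall the definition of \cite{ELS25} in that case. For a Wasserstein geodesic $(\mu^{a})_{a\in[0,1]}$ whose endpoints have finite entropy, put $E(a):=\Ent(\mu^{a})$. A static family is a \textit{non-collapsed weak Ricci flow} if, for some $N<\infty$:
\begin{itemize}
\item[\textbf{(W1)}] Along every such geodesic, $E$ is absolutely continuous and $E'(1-)-E'(0+)\geq(E(1)-E(0))^{2}/N$.
\item[\textbf{(W2)}] For every $\epsilon>0$ there is an open cover with the following property. Any two nonempty open subsets $V_{0},V_{1}$ of one member contain the supports of $\mu^{0},\mu^{1}$, respectively, for some such geodesic with $E'(1-)-E'(0+)\leq\epsilon W^{2}(\mu^{0},\mu^{1})$.
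\end{itemize}

\begin{thm}\label{thm-weak}
Let $n\geq4$ and $N>n$. Let $(\M^{n},g,e^{-f}\vol_{g})$ be a closed connected smooth weighted manifold of unit mass with
\[
\Ric_{N}:=\Ric+\Hess f-\frac{df\otimes df}{N-n}>0.
\]
Then there are a continuous metric $g'$ arbitrarily close to $g$ in $\mathcal{C}^{0}$ and a measure $\m'$ arbitrarily close to $e^{-f}\vol_{g}$ in total variation, such that $(\M,d_{g'},\m')$ is an $\RCD(0,N)$ space and a static non-collapsed weak Ricci flow. If $f$ is not constant, we can arrange that $\m'$ is not a multiple of the Hausdorff measure.
\end{thm}

For example, one can start from a round sphere with a nearly constant weight. Corollary \ref{cl-conj} and Theorem \ref{thm-weak} together decide both halves of the conjecture.

\vskip0.2cm
The strategy for Theorem \ref{thm-smooth} comes from Hsiao's work on solitons \cite{Hs26}. Hsiao integrates the Ricci curvature along a flow to control the metric in $\mathcal{C}^{0}$, deduces a uniform harmonic radius by Anderson's theorem \cite{A90}, and uses the soliton equation to bootstrap $g$ and $f$ together in harmonic coordinates. Here \textbf{(A1)} supplies the $\mathcal{C}^{0}$ control. The soliton identity is replaced by the relation \eqref{eq-gauge} between the weight and the metric, and the bootstrap is completed in coordinates solving the heat equation, where one recovers DeTurck's parabolic system \cite{D83}. Before this can begin, we must construct the manifold. Lemma \ref{lm-chart} does so with the distance functions of Anderson and Cheeger \cite{AC92}. Honda and Zhang \cite{HZ26} recently obtained the same $W^{1,q}$ structure on $\RCD$ spaces with positive injectivity radius; we give a direct proof under our hypothesis. The deformation behind Theorem \ref{thm-weak} is inspired by the local flexibility lemma of B\"ar and Hanke \cite{BH22} and by the use of warping factors in \cite{HNW25}.

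\vskip0.2cm
The paper is organized as follows. Section \ref{sec-prelim} collects known facts and proves two estimates for the heat equation. In Section \ref{sec-slice}, we derive \eqref{eq-wrf} on almost every time slice. Section \ref{sec-smooth} proves Theorem \ref{thm-smooth} and its corollaries, and Section \ref{sec-weak} proves Theorem \ref{thm-weak}.

\section{Preliminary of time-dependent metric measure spaces}\label{sec-prelim}

Until Section \ref{sec-weak}, $(X,d_{t},\m_{t})$ is a rough Ricci flow. All estimates are made on a compact time interval, and $\tau:=t-s\in(0,1]$. Let $\Gamma_{t}(u,v)$ be the inner product of gradients at time $t$, and put $\Gamma_{t}(u):=\Gamma_{t}(u,u)$ and $\E_{t}(u,v):=\int\Gamma_{t}(u,v)\,d\m_{t}$. The symbols $|\nabla u|$ and $\|u\|_{q}$ refer to any fixed time when only their size matters. By \textbf{(A1)} and polarization,
\begin{equation}\label{eq-forms}
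|\E_{t}(u,v)-\E_{s}(u,v)|\leq C\tau\int|\nabla u||\nabla v|\,d\m,\qquad\Big|\frac{d\m_{t}}{d\m_{s}}-1\Big|\leq C\tau.
\end{equation}

\begin{lm}[\cite{KS18}]\label{lm-KS}
\begin{enumerate}
\item The operators $P_{t,s}$ are Markov and uniformly bounded on $L^{q}$, $1\leq q\leq\infty$. For $v\in W^{1,2}$, the function $u_{t}=P_{t,s}v$ lies in $H^{1}_{t}L^{2}\cap L^{\infty}_{t}W^{1,2}$ and solves $\partial_{t}u=\Delta_{t}u$ for a.e.\ $t$.
\item $\nu_{x,t;s}=p_{t,s}(x,\cdot)\m_{s}$, where $p$ solves $\partial_{s}p=-\Delta_{s}p+(\partial_{s}\psi_{s})p$ and
\begin{equation}\label{eq-gauss}
p_{t,s}(x,y)\leq\frac{C}{\m(B(x,\sqrt{\tau}))}\exp\Big(-\frac{d_{t}^{2}(x,y)}{C\tau}\Big).
\end{equation}
\item The inequality \eqref{eq-super} implies $\Gamma_{t}(P_{t,s}v)\leq P_{t,s}\Gamma_{s}(v)$, and that $P_{t,s}$ does not increase Lipschitz constants.
\end{enumerate}
\end{lm}

By \eqref{eq-gauss} and volume comparison, for every $k\geq1$,
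\begin{equation}\label{eq-moment}
\int d_{t}^{k}(x,\cdot)\,d\nu_{x,t;s}\leq C_{k}\tau^{k/2}.
\end{equation}
We next recall what we need about a single slice. Write $d_{x}:=d(x,\cdot)$. A \textit{test function} is a compactly supported Lipschitz function with bounded Laplacian.

\begin{lm}\label{lm-RCD}
Let $(X,d,\m)$ be an $\RCD(K,N)$ space and $H_{\tau}=e^{\tau\Delta}$.
\begin{enumerate}
\item $X$ is proper and geodesic, and its geodesics do not branch \cite{D25}. It satisfies the Bishop--Gromov inequality, the measure contraction property \cite{S06} and a local Poincar\'e inequality \cite{R12}. For Lipschitz functions, $\Gamma(u)^{1/2}$ is a.e.\ the pointwise Lipschitz constant \cite{C99}, and every matrix $(\Gamma(u_{i},u_{j}))$ has rank at most $N$ a.e.\ \cite{H18}.
\item The kernels of $H_{\tau}$ and $\tau\Delta H_{\tau}$ satisfy \eqref{eq-gauss} in absolute value \cite{JLZ16,D97}, and $\Gamma(H_{\tau}v)\leq e^{-2K\tau}H_{\tau}\Gamma(v)$ \cite{EKS15}.
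\item $\Delta d_{x}^{2}\leq C(K,N,R)\,\m$ on $B(x,R)$ \cite{G15}. Cutoff functions can be chosen to be test functions, with the usual scale invariant bounds on balls \cite{MN19}.
\item For test functions $u$ and $\chi\geq0$,
\begin{multline}\label{eq-bochner}
\int\chi|{\Hess u}|^{2}d\m\\
\leq\int\Big[\big(\tfrac12\Delta\chi-K\chi\big)\Gamma(u)+\chi(\Delta u)^{2}+\Gamma(\chi,u)\Delta u\Big]d\m,
\end{multline}
and the same holds with $(\Delta u)^{2}/N$ in place of $|{\Hess u}|^{2}$. For test functions $u,v$, we have $\Gamma(u,v)\in W^{1,2}$ and $|\nabla\Gamma(u,v)|\leq|{\Hess u}||\nabla v|+|{\Hess v}||\nabla u|$ \cite{G18,EKS15}.
\item The gradient of a test function $u$ has a flow $F_{a}$, with $(F_{a})_{*}\m\leq C\m$ for bounded $a$. For each Lipschitz $w$ and a.e.\ $z$, the curve $a\mapsto F_{a}(z)$ has speed $|\nabla u|$ and $\frac{d}{da}w(F_{a}z)=\Gamma(u,w)(F_{a}z)$ for a.e.\ $a$ \cite{AT14}.
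\end{enumerate}
\end{lm}

Our first estimate allows us to freeze the time with an error $o(\tau)$ at every point.

\begin{lm}\label{lm-freeze}
Let $v$ be Lipschitz with compact support, $t'\in[s,t]$ and $H_{\tau}=e^{\tau\Delta_{t'}}$. Then for $2\leq q<\infty$, compact $Z\subset X$ and small $\tau$,
\[
\|P_{t,s}v-H_{\tau}v\|_{q}\leq C\tau^{3/2},\qquad\sup_{Z}|P_{t,s}v-H_{\tau}v|\leq C\tau^{5/4}.
\]
The constants are uniform for $v$ with support in a fixed compact set and bounded Lipschitz norm.
\end{lm}

\begin{proof}[Proof of Lemma \ref{lm-freeze}]
Put $h_{r}=H_{r-s}v$ and $w_{r}=P_{r,s}v-h_{r}$. By Lemma \ref{lm-RCD}(2), $\|\nabla h_{r}\|_{q}\leq C$. We also have $\|\partial_{r}h_{r}\|_{q}\leq C(r-s)^{-1/2}$. Indeed, this follows from the spectral theorem for $q=2$, from the kernel bound applied to $v-v(x)$ for $q=\infty$, and by interpolation in between. By \eqref{eq-forms},
\[
\Big|\int\zeta\,\partial_{r}w\,d\m_{r}+\E_{r}(w,\zeta)\Big|\leq C\tau\int\big(|\partial_{r}h||\zeta|+|\nabla h||\nabla\zeta|\big)d\m.
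\]
Take $\zeta=|w|^{q-2}w$ and absorb the term containing $\nabla w$. Then $y^{q}:=\int|w|^{q}d\m_{r}$ satisfies
\[
(y^{q})'\leq C\big(y^{q}+\tau(r-s)^{-1/2}y^{q-1}+\tau^{2}y^{q-2}\big),\qquad y(s)=0.
\]
Integration gives $\sup y\leq C\tau^{3/2}$. Finally, $w_{t}$ is uniformly bounded and Lipschitz, and $\m(B(x,a))\geq ca^{N}$ for $x\in Z$ and $a\leq1$. Hence $|w_{t}(x)|^{q+N}\leq C\tau^{3q/2}$ on $Z$, and we choose $q=5N$.
\end{proof}

\begin{lm}\label{lm-dt}
Let $v$ be a test function at time $s$ and $u_{t}=P_{t,s}v$. Then $\partial_{t}u$ is bounded in $L^{2}_{t}W^{1,2}$ and in $L^{\infty}_{t}L^{q}$ for $2\leq q<\infty$. The bounds are uniform in $s$ and $v$ if the support, the Lipschitz norm and $\|\Delta_{s}v\|_{\infty}$ stay bounded.
\end{lm}

\begin{proof}[Proof of Lemma \ref{lm-dt}]
Let $a=(u_{t+h}-u_{t})/h$. Lemma \ref{lm-freeze} with $t'=s$ gives $\|a\|_{q}\leq C$ at $t=s$. By \eqref{eq-forms},
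\[
\Big|\int\zeta\,\partial_{t}a\,d\m_{t}+\E_{t}(a,\zeta)\Big|\leq C\int\big(|\partial_{t}u_{t+h}||\zeta|+|\nabla u_{t+h}||\nabla\zeta|\big)d\m.
\]
Take $\zeta=b(a)$, where $b(a)=a\min(|a|,M)^{q-2}$, and let $B(a)=\int_{0}^{a}b$. Both $ab(a)$ and $\min(|a|,M)^{q}$ are at most $qB(a)$, and $\|\nabla u\|_{q}\leq C$ by Lemma \ref{lm-KS}. Young's inequality therefore yields
\begin{multline*}
\frac{d}{dt}\int B(a)\,d\m_{t}+\frac12\int b'(a)\Gamma_{t}(a)\,d\m_{t}\\
\leq C+C\int\big(B(a)+|\partial_{t}u_{t+h}||b(a)|\big)d\m,
\end{multline*}
with $C$ independent of $h$ and $M$. For $q=2$, this bounds $a$ in $L^{2}_{t}W^{1,2}$. In general, integrate in $t$ and let $h\rightarrow0$. Since $a$ and $\partial_{t}u_{t+h}$ converge to $\partial_{t}u$ in $L^{2}_{t}L^{2}$, the function $y(t)=\int B(\partial_{t}u)\,d\m_{t}$ satisfies $y(t)\leq C+C\int_{s}^{t}y$ for a.e.\ $t$. We conclude by Gr\"onwall's inequality and letting $M\rightarrow\infty$.
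\end{proof}

\section{The Ricci flow equation on almost every time slice}\label{sec-slice}

In this section, $t$ is a time at which the condition \eqref{eq-sub} holds for every $\epsilon$. We write $d,\m,\Gamma,\Delta,H_{\tau}$ for the objects at time $t$, and $\nu_{x}:=\nu_{x,t;s}$. The constants may depend on $t$.

\begin{lm}\label{lm-laplace}
Every point of $X$ is the center of a ball $B$ such that $|\Delta d_{x}^{2}|\leq C$ on $B$ for all $x\in B$.
\end{lm}

\begin{proof}[Proof of Lemma \ref{lm-laplace}]
By Lemma \ref{lm-RCD}(3), only the lower bound needs a proof. Choose $B$ such that $3B$ lies in a member of the cover for $\epsilon=1$. Let $\chi$ be a cutoff equal to $1$ on the $1$-neighborhood of $3B$. Laplacian comparison gives $H_{\tau}(\chi d_{z}^{2})\leq\chi d_{z}^{2}+C\tau$ for $z\in\operatorname{supp}\chi$. For $x,y\in3B$ and small $\tau$, we use the product coupling, \eqref{eq-moment}, and then Lemma \ref{lm-freeze} twice:
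\begin{align*}
(1-\tau)d^{2}(x,y)&\leq\iint\chi(x')\chi(y')d^{2}(x',y')\,d\nu_{x}(x')\,d\nu_{y}(y')+C\tau\\
&\leq\int\chi d_{x}^{2}\,d\nu_{y}+C\tau\leq H_{\tau}(\chi d_{x}^{2})(y)+C\tau.
\end{align*}
Here $C$ is independent of $x,y$. Put $w_{0}=\chi d_{x}^{2}$ and $w=\chi'w_{0}$, where the cutoff $\chi'$ equals $1$ on $B$ and is supported in $3B$. At any $y\in X$,
\[
H_{\tau}w-w=\chi'(H_{\tau}w_{0}-w_{0})+w_{0}(H_{\tau}\chi'-\chi')+H_{\tau}\big[(\chi'-\chi'(y))(w_{0}-w_{0}(y))\big].
\]
The last two terms are $\BigO(\tau)$. Hence $\liminf_{\tau\rightarrow0}(H_{\tau}w-w)/\tau\geq-C$ at every point of $X$.

Let $w_{\lambda}=\lambda\int_{0}^{\infty}e^{-\lambda a}H_{a}w\,da$. This function is continuous and nonnegative, and $(H_{\tau}w_{\lambda}-w_{\lambda})/\tau\rightarrow\lambda(w_{\lambda}-w)$ pointwise. If $w-w_{\lambda}$ is positive somewhere, it attains its maximum. At a maximum point $H_{\tau}(w-w_{\lambda})\leq w-w_{\lambda}$, and so $\lambda(w-w_{\lambda})\leq C$ there. Therefore $\Delta w_{\lambda}=\lambda(w_{\lambda}-w)\geq-C$ on $X$. Since $w_{\lambda}\rightarrow w$ in $W^{1,2}$ as $\lambda\rightarrow\infty$, we get $\Delta w\geq-C\m$.
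\end{proof}

\begin{lm}\label{lm-chart}
There is an integer $n\leq N$ such that every point has a bi-Lipschitz chart onto an open set $\Omega\subset\R^{n}$ with $\Delta$-harmonic coordinate functions and the following properties. The distance $d$ is locally that of a Riemannian metric $g$, and $\m=\rho\,dx$. For all $q<\infty$,
\[
g,\ \log\rho\in W^{1,q}(\Omega),\qquad\sigma:=\tfrac12d^{2}\in W^{2,q}(\Omega\times\Omega),
\]
and
\begin{equation}\label{eq-gauge}
\Delta=g^{ij}\partial_{i}\partial_{j},\qquad\partial_{k}\log\rho=-g_{jk}\partial_{i}g^{ij}.
\end{equation}
Nearby points are joined by a unique geodesic, and unit speed geodesics are uniformly $\mathcal{C}^{1,1/2}$. A continuous $W^{1,2}$ function with Laplacian in $L^{q}$, $q\geq n+1$, belongs to $W^{2,q}_{\mathrm{loc}}(\Omega)$.
\end{lm}

\begin{proof}[Proof of Lemma \ref{lm-chart}]
Fix $o\in X$ and a small $R$ such that Lemma \ref{lm-laplace} holds on $B(o,10R)$. Let $\mathcal{R}=\{d_{x}:d(o,x)=R\}$. The Laplacians of these functions are uniformly bounded on $B(o,3R/4)$. Since $\Gamma(r)=1$ for $r\in\mathcal{R}$ and $\int\Delta\chi\,d\m=0$, \eqref{eq-bochner} gives
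\[
\int_{B(y,a)}|{\Hess r}|^{2}d\m\leq Ca^{-1}\m(B(y,a))
\]
for $y\in B(o,2R/3)$ and small $a$. By the Poincar\'e inequality and Campanato's criterion, the functions $\Gamma(r,r')$, $r,r'\in\mathcal{R}$, are uniformly $\frac12$-H\"older on $B(o,R/2)$.

\vskip0.2cm
\textit{Step 1: geodesics.} Let $x\neq y$ be points of $B(o,2R)$. Apply Lemma \ref{lm-RCD}(5) to a test function equal to $d_{x}$ on $B(o,8R)\setminus B(x,d(x,y)/2)$. For a time $4R$, almost every flow line starting near $y$ has unit speed and increases $d_{x}$ at unit rate. A limit of these flow lines prolongs each geodesic from $x$ to $y$ by the length $4R$, as a minimizing geodesic. By non-branching, both the geodesic and its prolongation are unique. Passing to the limit along the flow lines, we also find
\begin{equation}\label{eq-variation}
(r'\circ\gamma)'=\Gamma(r,r')\circ\gamma\quad\text{for all }r'\in\mathcal{R},
\end{equation}
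whenever $r\in\mathcal{R}$ increases at unit rate along the unit speed geodesic $\gamma$ in $B(o,R/2)$. Every geodesic near $o$ admits such an $r$, because it can be prolonged backwards to $\partial B(o,R)$.

\vskip0.2cm
\textit{Step 2: distance coordinates.} Suppose $r_{1},\dots,r_{k}\in\mathcal{R}$ have an invertible Gram matrix $G=(\Gamma(r_{i},r_{j}))$ at a point. Then $\Psi=(r_{1},\dots,r_{k})$ is an open map nearby. Indeed, by \eqref{eq-variation} we can move from any nearby $y$ so that $\Psi$ has velocity plus or minus any column of $G(y)$. One of these moves decreases $|\Psi-z|$ at a rate at least $c>0$, unless $\Psi(y)=z$. Minimizing $|\Psi-z|+\frac c2d(y_{0},\cdot)$ over a small closed ball about $y_{0}$ thus produces a preimage of each $z$ close to $\Psi(y_{0})$.

Choose $r_{1},\dots,r_{n}$ with $G(o)$ invertible and $n$ maximal. Then $1\leq n\leq N$ by Lemma \ref{lm-RCD}(1). Put $g=G^{-1}$ and $\xi_{r}=(\Gamma(r,r_{i}))_{i}\in\R^{n}$. Maximality gives $|\xi_{r}|_{g}=1$ at $o$ for all $r\in\mathcal{R}$. By \eqref{eq-variation} and the uniform H\"older bound, $\Psi$ is bi-Lipschitz near $o$. It is therefore a chart, and $n$ is independent of $o$.

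There is no open Lipschitz map from a domain of $\R^{n}$ to $\R^{n+1}$. Hence $n$ is maximal at all nearby points too, and $\Gamma(r,r')=g(\xi_{r},\xi_{r'})$ there. Now \eqref{eq-variation} shows that geodesics are uniformly $\mathcal{C}^{1,1/2}$ in the chart, and that
\begin{align*}
d(y,y')&=|y'-y|_{g(y)}+\BigO(|y'-y|^{3/2}),\\
r(y')-r(y)&=g(\xi_{r}(y),y'-y)+\BigO(|y'-y|^{3/2}).
\end{align*}
So $d$ is locally the distance of the $\mathcal{C}^{1/2}$ metric $g$, and each $r\in\mathcal{R}$ is $\mathcal{C}^{1,1/2}$ with gradient $\xi_{r}$. Joining $o$ to nearby points, we see that the vectors $\xi_{r}(o)$ are dense in the unit sphere.

\vskip0.2cm
\textit{Step 3: the measure.} For $\phi\in\mathcal{C}^{1}_{c}$, we have $\int g^{ij}\partial_{j}\phi\,d\m=-\int\phi\Delta r_{i}\,d\m$. If $\phi$ is supported in a coordinate ball $B_{a}$, freezing $g^{ij}$ at its center gives
\[
\Big|\int\partial_{j}\phi\,d\m\Big|\leq C\big(a^{1/2}\|\partial\phi\|_{\infty}+\|\phi\|_{\infty}\big)\m(B_{a}).
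\]
Let $\rho_{a}$ be the standard mollification of $\m$ at scale $a$. By doubling, $\rho_{a}(x)\geq ca^{-n}\m(B_{a}(x))$. Both $\partial_{x}\rho_{a}$ and $\partial_{a}\rho_{a}$ are sums of integrals of the above type, with $|\phi|+a|\partial\phi|\leq Ca^{-n}$. Hence $|\partial_{x,a}\log\rho_{a}|\leq Ca^{-1/2}$, and $\m=\rho\,dx$ with $\log\rho\in\mathcal{C}^{1/2}$. By Lemma \ref{lm-RCD}(1), $\Delta=\rho^{-1}\partial_{i}(\rho g^{ij}\partial_{j})$.

\vskip0.2cm
\textit{Step 4: harmonic coordinates.} Solve the Dirichlet problem on a small ball, with the coordinate functions as boundary values. The Schauder estimate in divergence form \cite[Section 8.11]{GT01} gives a $\mathcal{C}^{1,1/2}$ change to harmonic coordinates. In these, $g$ and $\rho$ are still $\mathcal{C}^{1/2}$ and $\partial_{i}(\rho g^{ij})=0$. Thus $\Delta=g^{ij}\partial_{i}\partial_{j}$ on $W^{2,2}$.

Suppose $u\in W^{1,2}$ is continuous and $\Delta u\in L^{q}$. On a ball, the equation $g^{ij}\partial_{i}\partial_{j}w=\Delta u$ has a $W^{2,q}_{\mathrm{loc}}$ solution with the boundary values of $u$ \cite[Corollary 9.18]{GT01}. It is also a weak solution, so $w=u$ by the maximum principle. This proves the last assertion, and gives $\mathcal{R}\subset W^{2,q}$. The same argument for $\Delta_{x}+\Delta_{y}$ gives $\sigma\in W^{2,q}$, after shrinking $\Omega$.

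Finally, choose $n(n+1)/2$ functions in $\mathcal{R}$ whose tensors $dr\otimes dr$ are linearly independent at $o$. Solving the equations $g^{ij}\partial_{i}r\,\partial_{j}r=1$ for $g^{ij}$ gives $g\in W^{1,q}$. The second identity in \eqref{eq-gauge} now follows from $\partial_{i}(\rho g^{ij})=0$.
\end{proof}

Define $f$ by $\m=e^{-f}\mathcal{H}^{n}$, that is, $e^{-f}=\rho/\sqrt{\det g}$.

\begin{lm}\label{lm-clt}
For every $x\in\Omega$, the rescaling of $\nu_{x}$ by $x'\mapsto(x'-x)/\sqrt{\tau}$ converges in total variation, as $\tau\rightarrow0$, to the centered Gaussian with covariance $2g^{-1}(x)$. Moreover,
\begin{equation}\label{eq-entropy}
\Ent_{s}(\nu_{x})=-\tfrac n2\log(4\pi e\tau)+f(x)+o(1).
\end{equation}
\end{lm}

\begin{proof}[Proof of Lemma \ref{lm-clt}]
Let $k_{\tau}(z,a)=\tau^{n/2}\rho(x)\,p_{t,t-a\tau}(x,x+\sqrt{\tau}z)$. By \eqref{eq-gauss}, $k_{\tau}\leq Ca^{-n/2}e^{-|z|^{2}/Ca}$ and $\int k_{\tau}\,dz\rightarrow1$. By Lemma \ref{lm-KS}(2), $k_{\tau}$ solves a parabolic equation in divergence form. Its leading coefficients converge locally uniformly to $g^{ij}(x)$ by \textbf{(A1)}, and its potential is $\BigO(\tau)$. The logarithm of the density of $\m_{s}$ is bounded in $W^{1,q}$, so the drift tends to zero in $L^{\infty}_{a}L^{q}_{z}$ for $q>n$.

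By the De Giorgi--Nash and energy estimates \cite[Chapter III]{LSU68}, $k_{\tau}$ subconverges locally uniformly to a solution of $\partial_{a}k=g^{ij}(x)\partial_{i}\partial_{j}k$. The limit has unit mass and a Gaussian bound, so it is the fundamental solution. Both assertions follow by dominated convergence. The region outside the chart contributes $o(1)$, by \eqref{eq-gauss} and volume comparison.
\end{proof}

The charts at different times are bi-Lipschitz related. We can therefore regard all the $g_{t}$ as measurable tensors on one Lipschitz manifold, with $\Gamma_{t}(u,v)=g_{t}^{-1}(du,dv)$. By \textbf{(A1)}, $e^{-2L\tau}g_{s}\leq g_{t}\leq e^{2L\tau}g_{s}$. So $g_{t}$ extends to all $t$, and for a.e.\ $t$ it has a derivative $\dot g$ in $L^{2}_{\mathrm{loc}}$, with $-2Lg\leq\dot g\leq2Lg$. We call $t$ \textit{good} if $\dot g$ exists and \eqref{eq-sub} holds for every $\epsilon$.

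\begin{lm}\label{lm-equation}
If $t$ is good, then $g,f\in W^{2,q}_{\mathrm{loc}}(\Omega)$ for all $q<\infty$, and almost everywhere
\begin{equation}\label{eq-slice}
\dot g=-2\Ric_{f},\qquad-Lg\leq\Ric_{f}\leq Lg,\qquad|\nabla f|^{2}\leq N(L-K).
\end{equation}
\end{lm}

\begin{proof}[Proof of Lemma \ref{lm-equation}]
Fix $\epsilon>0$ and a small ball $\Omega'\Subset\Omega$ inside a member of the cover. Let $e_{1},\dots,e_{n}$ be an orthonormal frame of class $W^{1,q}$ for all $q<\infty$. For $x,y\in\Omega'$, let $\gamma=\gamma_{xy}:[0,1]\rightarrow\Omega$ be the geodesic from $x$ to $y$. Applying the measure contraction property from $x$ when $a\geq\frac12$ and from $y$ when $a\leq\frac12$, we obtain the segment inequality
\begin{equation}\label{eq-segment}
\iint_{|x-y|\leq h}\int_{0}^{1}F(\gamma_{xy}(a))\,da\,dx\,dy\leq Ch^{n}\int_{\Omega}F\qquad\text{for }F\geq0.
\end{equation}

\textit{Step 1: a two-point inequality.} Put $\Lambda(x,y)=\frac12\int_{0}^{1}\dot g(\gamma',\gamma')\,da$. We claim that a.e.\ on $\Omega'\times\Omega'$,
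\begin{equation}\label{eq-twopoint}
\sum_{\alpha}D^{2}\sigma\big[(e_{\alpha}(x),e_{\alpha}(y)),(e_{\alpha}(x),e_{\alpha}(y))\big]\geq\Lambda-\epsilon\sigma,
\end{equation}
where $D^{2}$ is the coordinate Hessian.

Let $s\uparrow t$ along a sequence of good times. Put $\sigma_{s}=\frac12d_{s}^{2}$, and define $\Lambda_{s}$ like $\Lambda$, with $(g_{t}-g_{s})/\tau$ in place of $\dot g$. By \eqref{eq-segment}, a.e.\ geodesic spends zero time in the null set where the transition maps to the time $s$ charts are not differentiable. Using it as a competitor for $d_{s}$, we get $\sigma_{s}\leq\sigma-\tau\Lambda_{s}$ a.e. Also, $\Lambda_{s}$ is bounded, and $\Lambda_{s}\rightarrow\Lambda$ in $L^{1}$ by \eqref{eq-segment}.

Fix $\kappa\in(0,1)$. Let $\pi^{\tau}$ be the Gaussian on $\R^{n}\times\R^{n}$ with mean $(x,y)$, marginal covariances $2\tau g^{-1}(x)$ and $2\tau g^{-1}(y)$, and cross covariance $2\tau\kappa\sum_{\alpha}e_{\alpha}(x)\otimes e_{\alpha}(y)$, conditioned on $\Omega'\times\Omega'$. Since $\kappa<1$, these measures are dominated by a multiple of one Gaussian mollifier of scale $\sqrt{\tau}$. Hence $\int\Lambda_{s}\,d\pi^{\tau}\rightarrow\Lambda(x,y)$ in $L^{1}_{\mathrm{loc}}(dx\,dy)$, and a.e.\ along a subsequence. Fix a pair $(x,y)$ where this holds and where $\sigma$ has a second order Taylor expansion. Almost every pair qualifies.

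By Lemma \ref{lm-clt} and the gluing of couplings, $\nu_{x}$ and $\nu_{y}$ have a coupling $\pi_{\tau}$ at total variation distance $o(1)$ from $\pi^{\tau}$. Since $|\sigma_{s}-\sigma|\leq C\tau\sigma$ everywhere, \eqref{eq-moment} gives
\[
\int(\sigma_{s}-\sigma)\,d\pi_{\tau}\leq-\tau\Lambda(x,y)+o(\tau).
\]
Next we integrate the Taylor expansion of $\sigma$. The linear terms contribute $o(\tau)$, by Lemma \ref{lm-freeze} applied to cutoffs of the harmonic coordinates. By \eqref{eq-moment}, the remainder contributes $o(\tau)$ and the rescaled second moments converge to those of the Gaussian. As $\frac12W_{s}^{2}(\nu_{x},\nu_{y})\leq\int\sigma_{s}\,d\pi_{\tau}$, the inequality \eqref{eq-sub} yields
\[
g^{ij}(x)\sigma_{x^{i}x^{j}}+g^{ij}(y)\sigma_{y^{i}y^{j}}+2\kappa\sum_{\alpha}e_{\alpha}^{i}(x)e_{\alpha}^{j}(y)\sigma_{x^{i}y^{j}}-\Lambda\geq-\epsilon\sigma.
\]
Letting $\kappa\uparrow1$ along a sequence proves \eqref{eq-twopoint}.

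\vskip0.2cm
\textit{Step 2: merging the two points.} For $v\in\R^{n}$, put
\[
S(x,v)=h^{-2}\sigma(x,x+hv),\qquad b_{\alpha}(x,v)=h^{-1}\big(e_{\alpha}(x+hv)-e_{\alpha}(x)\big).
\]
Then \eqref{eq-twopoint} becomes
\begin{equation}\label{eq-rescaled}
g^{ij}S_{x^{i}x^{j}}+\sum_{\alpha}\big(2e_{\alpha}^{i}b_{\alpha}^{k}S_{x^{i}v^{k}}+b_{\alpha}^{k}b_{\alpha}^{l}S_{v^{k}v^{l}}\big)\geq h^{-2}\Lambda(x,x+hv)-\epsilon S.
\end{equation}
Let $h\rightarrow0$, with $(x,v)$ in a compact set. Then $S\rightarrow\frac12g(v,v)$ uniformly, and $S_{v}$ is bounded. Also $b_{\alpha}\rightarrow\partial_{v}e_{\alpha}:=v^{j}\partial_{j}e_{\alpha}$ in every $L^{q}$, together with its first derivatives in $v$.

To bound $S_{x}$, translate $\gamma$ by a small vector $z$:
\[
\sigma(x+z,y+z)-\sigma(x,y)\leq C|x-y|^{2}\int_{0}^{1}|g(\gamma+z)-g(\gamma)|\,da.
\]
Divide by $|z|$, apply \eqref{eq-segment} to the square of the integrand, and let $z\rightarrow0$ along both directions of each axis. This gives $\|S_{x}\|_{2}\leq C\|\partial g\|_{2}$. Finally, $\gamma'=hv+\BigO(h^{3/2})$. Approximating $\dot g$ in $L^{1}$ by continuous tensors and using \eqref{eq-segment}, we get $h^{-2}\Lambda(x,x+hv)\rightarrow\frac12\dot g(v,v)$ in $L^{1}$.

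Multiply \eqref{eq-rescaled} by $\rho(x)\phi(x,v)$, where $0\leq\phi\in\mathcal{C}^{\infty}_{c}$. Integrate by parts once, in $x$ for the first term and in $v$ for the other two. Each term on the left is then a weakly convergent first derivative of $S$ times a factor that converges strongly in $L^{2}$, so we may pass to the limit. The limit is polynomial in $v$. For each constant vector $v$, we thus obtain in the sense of distributions
\begin{equation}\label{eq-limit}
\tfrac12\Delta|v|_{g}^{2}+\sum_{\alpha}\Big(2(\partial_{e_{\alpha}}g)(\partial_{v}e_{\alpha},v)+|\partial_{v}e_{\alpha}|_{g}^{2}\Big)\geq\tfrac12\dot g(v,v)-\tfrac{\epsilon}{2}|v|_{g}^{2}.
\end{equation}
For every $\epsilon$, this holds near every point of $\Omega$. Hence it holds on $\Omega$ with $\epsilon=0$.

\vskip0.2cm
\textit{Step 3: regularity and the upper bound.} Take the columns of $g^{-1/2}$ as the frame. By \eqref{eq-limit}, the matrix $(\Delta g_{kl})$ is a measure, bounded below by a function that lies in every $L^{q}$. Since
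\[
\Delta(g^{-1})=-g^{-1}(\Delta g)g^{-1}+\BigO(|\partial g|^{2}),
\]
the matrix $(\Delta g^{kl})$ is bounded above by such a function. It is bounded below by $2Kg^{kl}$, by \eqref{eq-bochner} applied to linear combinations of the coordinates. Therefore $\Delta g^{kl}\in L^{q}$. Lemma \ref{lm-chart} gives $g\in W^{2,q}_{\mathrm{loc}}$, and then \eqref{eq-gauge} gives $f\in W^{2,q}_{\mathrm{loc}}$.

We may now compute pointwise a.e., with $\Delta=\Delta_{g}-\nabla_{\nabla f}$ acting also on vector fields. Let $\Theta(\cdot,\cdot)$ be the Christoffel symbols. Then $\nabla_{a}v=\Theta(a,v)$, $\partial_{v}e_{\alpha}=\nabla_{v}e_{\alpha}-\nabla_{e_{\alpha}}v$, and
\[
(\partial_{a}g)(b,v)=g(\Theta(a,b),v)+g(b,\nabla_{a}v).
\]
Also $\sum_{\alpha}\Theta(e_{\alpha},\nabla_{v}e_{\alpha})=0$ by antisymmetry. So the left side of \eqref{eq-limit} equals
\[
\sum_{\alpha}|\nabla_{v}e_{\alpha}|^{2}+g\Big(\Delta v-2\sum_{\alpha}\Theta(e_{\alpha},\nabla_{e_{\alpha}}v),\,v\Big).
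\]
Apply $\Delta$ to the constant functions $g(v,\nabla x^{k})$. Since $\Hess x^{k}=-\Theta^{k}$ and $\Delta\nabla x^{k}=\Ric_{f}(\nabla x^{k})$, the second term above is $-\Ric_{f}(v,v)$. As $g$ is $\mathcal{C}^{1}$, every point has a $\mathcal{C}^{1}$ frame whose covariant derivative vanishes there, and is thus arbitrarily small nearby. We conclude that $\dot g\leq-2\Ric_{f}$ a.e.

\vskip0.2cm
\textit{Step 4: the lower bound.} Let $w\in\mathcal{C}^{\infty}_{c}(\Omega)$. By Lemma \ref{lm-KS}(3) and convexity of $\Gamma$,
\[
2\Gamma(w,P_{t,s}w-w)\leq\big(P_{t,s}\Gamma(w)-\Gamma(w)\big)+P_{t,s}\big(\Gamma_{s}(w)-\Gamma(w)\big).
\]
Divide by $\tau$ and let $s\uparrow t$, in the sense of distributions. Lemma \ref{lm-freeze} applies to $w$ and $\Gamma(w)$, which lie in the domain of $\Delta$. The last term tends to $\dot g(\nabla w,\nabla w)$ by Lemma \ref{lm-KS}(1). Hence $2\Gamma(w,\Delta w)\leq\Delta\Gamma(w)+\dot g(\nabla w,\nabla w)$. By Bochner's formula and Lemma \ref{lm-RCD}(4), a.e.,
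\[
|{\Hess w}|^{2}+\Ric_{f}(\nabla w,\nabla w)\geq\max\Big\{-\tfrac12\dot g(\nabla w,\nabla w),\ K|\nabla w|^{2}+\tfrac1N(\Delta w)^{2}\Big\}.
\]
Using countably many $w$ that are locally quadratic polynomials, we see that at a.e.\ point this holds for every $2$-jet. Take $\Hess w=0$. Then $\dot g\geq-2\Ric_{f}$ and $\Ric_{f}\geq Kg+df\otimes df/N$. Together with Step 3, this proves \eqref{eq-slice}.
\end{proof}

\section{Proof of Theorem \ref{thm-smooth}}\label{sec-smooth}

So far we have no control on how the charts depend on time. As in \cite{Hs26}, we recover it from $\mathcal{C}^{0}$ closeness of the metrics.

\begin{df}
Let $t$ be good. A $\Delta_{t}$-harmonic chart $z$ onto the ball $B_{r}\subset\R^{n}$ is \textit{admissible at $x$} if $z(x)=0$, $\frac12\delta_{ij}\leq g_{ij}\leq2\delta_{ij}$ and $r|\partial g|\leq1$. The \textit{harmonic radius} $r_{t}(x)$ is the supremum of such $r\leq1$.
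\end{df}

By Lemma \ref{lm-equation}, $r_{t}$ is locally bounded below on each good slice. In an admissible chart, Bochner's formula reads
\begin{equation}\label{eq-elliptic}
g^{ij}\partial_{i}\partial_{j}g^{kl}=2\langle\Hess z^{k},\Hess z^{l}\rangle+2\Ric_{f}(\nabla z^{k},\nabla z^{l}).
\end{equation}
After rescaling to $r=1$, the right side is bounded by \eqref{eq-slice}. So $g$ is bounded in $\mathcal{C}^{1,1/2}(B_{1/2})$ in terms of $n$ and $L$.

\begin{lm}\label{lm-radius}
On each compact subset of $X\times I$, $r_{t}(x)$ has a positive lower bound over the good times.
\end{lm}

\begin{proof}[Proof of Lemma \ref{lm-radius}]
We use Anderson's blow-up argument \cite{A90}. Suppose $r_{k}:=r_{t_{k}}(x_{k})\rightarrow0$ with $(x_{k},t_{k})\rightarrow(x_{*},t_{*})$. If some point within distance $100r_{k}$ of $x_{k}$ has harmonic radius less than $r_{k}/2$, replace $x_{k}$ by that point and repeat. The process terminates, and moves $x_{k}$ by $o(1)$. So we may assume $r_{t_{k}}\geq r_{k}/2$ on $B_{t_{k}}(x_{k},100r_{k})$.

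Rescale $d_{t_{k}}$ by $r_{k}^{-1}$. For a fixed good time $t'$, the metric and the density at time $t'$ are continuous in a chart around $x_{*}$. By \textbf{(A1)}, they differ from those at time $t_{k}$ by factors at most $e^{2L|t_{k}-t'|}$. Rescale this chart and take a diagonal sequence with $t'\rightarrow t_{*}$. We obtain $(1+o(1))$-bi-Lipschitz maps $w_{k}$ from neighborhoods of $x_{k}$ onto $B_{20}\subset\R^{n}$, with $w_{k}(x_{k})=0$, which send a multiple of $\m_{t_{k}}$ to a measure with density $1+o(1)$.

Let $z_{k}$ be the $\Delta_{t_{k}}$-harmonic map with the boundary values of $w_{k}$. In the coordinates $w_{k}$, the coefficients of the Dirichlet form converge uniformly to the Euclidean ones. Hence $z_{k}-w_{k}\rightarrow0$ in $W^{1,2}$.

Each point of $w_{k}^{-1}(B_{10})$ has an admissible chart of radius $1/4$. By \eqref{eq-elliptic} and the Schauder estimate, $z_{k}$ is bounded in $\mathcal{C}^{2,1/2}$ on a fixed smaller ball of that chart, and $\Gamma(z_{k}^{i},z_{k}^{j})$ is bounded in $\mathcal{C}^{1,1/2}$ there. Consequently $z_{k}-w_{k}\rightarrow0$ uniformly and $\Gamma(z_{k}^{i},z_{k}^{j})\rightarrow\delta^{ij}$ in $\mathcal{C}^{1}$ on $w_{k}^{-1}(B_{10})$. Thus $z_{k}$ is injective on balls of a fixed size. Being close to $w_{k}$, it is injective on all of $w_{k}^{-1}(B_{10})$, and its image contains $B_{5}$. So $z_{k}-z_{k}(x_{k})$ gives an admissible chart of radius $4$, whereas the rescaled harmonic radius at $x_{k}$ is $1$. This is a contradiction.
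\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
\textit{Step 1: coordinates solving the heat equation.} Fix $(o,t_{0})\in X\times I$. By Lemma \ref{lm-radius}, there is $r_{0}>0$ with $r_{t}>r_{0}$ on $B_{t_{0}}(o,10)$ for all good $t$ near $t_{0}$. Let $s<t_{0}$ be such a time, and let $z$ be an admissible chart of radius $r_{0}$ at $(o,s)$. Put
\[
v=\chi(z)z,\qquad u_{t}=P_{t,s}v,\qquad G^{kl}=\Gamma_{t}(u^{k},u^{l}),
\]
where $\chi\in\mathcal{C}_{c}^{\infty}(B_{r_{0}})$ equals $1$ on $B_{r_{0}/2}$. By Lemma \ref{lm-dt} and \eqref{eq-moment}, $u$ is continuous and
\[
\|\Delta_{t}u_{t}\|_{q}\leq C_{q}\ \text{ for a.e.\ }t,\qquad\|u_{t}-v\|_{\infty}+\|\nabla(u_{t}-v)\|_{2}\leq C\sqrt{t-s},
\]
with constants independent of $s$.

For a.e.\ $t$, $u_{t}$ is therefore bounded in $W^{2,q}$, and hence in $\mathcal{C}^{1,1/2}$, on the half balls of the admissible charts of radius $r_{0}$ at time $t$. So $G$ is uniformly H\"older in space. It is $L^{1}$ close to $\Gamma_{s}(v^{k},v^{l})$, hence uniformly close. Thus there is $\delta>0$, independent of $s$, such that $G\geq\frac14$ on $z^{-1}(B_{r_{0}/3})$ for a.e.\ $t\in(s,s+\delta)$.

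After decreasing $\delta$, the maps $u_{t}$ are uniformly bi-Lipschitz on $z^{-1}(B_{r_{0}/4})$. For nearby points this follows from the $\mathcal{C}^{1,1/2}$ bound, and for the others from the closeness to $z$. By continuity it holds for every $t\in(s,s+\delta)$, and the images contain $B_{r_{0}/8}$. Choose $s>t_{0}-\delta$. Then $(u,t)$ is a homeomorphism from a neighborhood of $(o,t_{0})$ onto $B_{r_{0}/8}\times(s,s+\delta)$. We call it a \textit{caloric chart}.

\vskip0.2cm
\textit{Step 2: change of variables.} Let $w$ be bounded and $W^{1,2}$ in the variables $(z,t)$, and write $w=\hat w(u,t)$. We claim that
\begin{equation}\label{eq-chain}
\partial_{t}\hat w=\partial_{t}w-\partial_{j}\hat w\,\Delta_{t}u^{j}
\end{equation}
in the sense of distributions. Indeed, for $\phi\in\mathcal{C}^{\infty}_{c}$ we have the space-time identity
\[
\int d\big(w\,\phi(u,t)\big)\wedge du^{1}\wedge\dots\wedge du^{n}=0.
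\]
It follows by mollification, since each term is a product of bounded functions and at most two $L^{2}$ functions. Its integrand is
\[
\big[\phi(\partial_{t}w-\partial_{j}\hat w\,\partial_{t}u^{j})+w\,\partial_{t}\phi\big]\det D_{z}u,
\]
and changing variables gives \eqref{eq-chain}.

For a.e.\ $t$, both $G$ and the density $\hat\rho$ of $\m_{t}$ are $W^{1,q}$ in the coordinates $u_{t}$, and $\Delta_{t}=\hat\rho^{-1}\partial_{i}(\hat\rho\,G^{ij}\partial_{j})$. If $\Delta_{t}w\in L^{2}$, the density cancels from \eqref{eq-chain}, and we get
\begin{equation}\label{eq-heat}
\partial_{t}\hat w-\partial_{i}(G^{ij}\partial_{j}\hat w)+\partial_{i}G^{ij}\,\partial_{j}\hat w=(\partial_{t}-\Delta_{t})w.
\end{equation}

\textit{Step 3: the bootstrap.} By Lemma \ref{lm-dt} and Step 1, $G$ is $W^{1,2}$ in $(z,t)$, with
\[
\partial_{t}G^{kl}=-\dot g(\nabla u^{k},\nabla u^{l})+\Gamma_{t}(\Delta_{t}u^{k},u^{l})+\Gamma_{t}(u^{k},\Delta_{t}u^{l}).
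\]
For a.e.\ $t$ we have $\Delta_{t}u\in W^{1,2}$, so $u_{t}\in W^{3,2}_{\mathrm{loc}}$ in harmonic charts and Bochner's formula applies. By \eqref{eq-slice}, the curvature term cancels $\dot g$:
\[
(\partial_{t}-\Delta_{t})G^{kl}=-2\langle\Hess u^{k},\Hess u^{l}\rangle.
\]
In the caloric chart, $\Hess u^{k}=-\Theta^{k}$, where $\Theta$ now denotes the Christoffel symbols of $G^{-1}$. By \eqref{eq-heat}, $G$ is a weak solution of
\begin{equation}\label{eq-deturck}
\partial_{t}G^{kl}-G^{ij}\partial_{i}\partial_{j}G^{kl}=-2G^{ia}G^{jb}\Theta^{k}_{ij}\Theta^{l}_{ab}.
\end{equation}
The weight does not appear in this system. The matrix $G$ is uniformly elliptic, and $\partial G\in L^{q}$ for all $q<\infty$ by Step 1. Thus each component solves a scalar equation in divergence form, with right side in every $L^{q}$. The De Giorgi--Nash estimate shows that $G$ is H\"older in space and time. The Schauder estimate in divergence form then shows that $\partial G$ is H\"older \cite[Chapter IV]{L96}. Iterating the classical Schauder estimate in \eqref{eq-deturck}, we find that $G$ is smooth. The metric $G^{-1}$ locally induces $d_{t}$ for a.e.\ $t$, and hence for every $t$ by continuity.

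\vskip0.2cm
\textit{Step 4: the global flow.} By \eqref{eq-heat}, the coordinates of one caloric chart are annihilated in any other by $\Box:=\partial_{t}-G^{ij}\partial_{i}\partial_{j}$. So the transition maps are smooth, and by the chain rule $\Box$ is independent of the chart. Thus $X\times I$ is a smooth manifold, with a smooth family $g$ of metrics on the level sets of $t$. The operator $T:=\Box+\Delta_{g}$ is a smooth vector field with $Tt=1$. Since $(T-\Delta_{g})u=0$, the smooth Bochner formula gives
\[
\Box G^{kl}=-2\langle\Hess u^{k},\Hess u^{l}\rangle-(\mathcal{L}_{T}g+2\Ric)(\nabla u^{k},\nabla u^{l}).
\]
Comparing with \eqref{eq-deturck}, we obtain $\mathcal{L}_{T}g=-2\Ric$.

In a caloric chart, $T=\partial_{t}+(\Delta_{g}u^{j})\partial_{j}$. If $w$ is a Lipschitz function on $X$, independent of $t$, then \eqref{eq-chain} yields
\begin{equation}\label{eq-transport}
Tw=\partial_{j}\hat w\,(\Delta_{g}u^{j}-\Delta_{t}u^{j})=\langle\nabla f,\nabla w\rangle.
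\end{equation}
This is bounded by \eqref{eq-slice}. As $w$ is continuous, it is Lipschitz along every integral curve of $T$. Taking $w=d_{t_{0}}(o,\cdot)$ and using that $X$ is proper, we see that the integral curves exist on all of $I$. Let $\M=X\times\{t_{0}\}$, and let $\Phi_{t}$ be the flow of $T$ to time $t$. The pulled back metrics form a smooth Ricci flow. Each $\Phi_{t}$ is an isometry, since two length metrics that agree locally are equal. In particular, the metrics are complete.

By \textbf{(A1)}, $|f_{t}-f_{s}|\leq(n+1)L|t-s|$ on $X$ for good $s,t$. So $f$ extends continuously to all times, with $\m_{t}=e^{-f_{t}}\mathcal{H}^{n}_{d_{t}}$. Since $g$ is smooth, \eqref{eq-slice} bounds $\Hess f$ locally uniformly, and the bounds in (1) pass to every $t$. In particular, $\nabla f$ is continuous and locally Lipschitz in space. On $\M\times I$, \eqref{eq-transport} now says that $w\circ\Phi_{t}$ is constant along the integral curves of $-\nabla f_{t}$. Lipschitz functions separate the points of $X$, so (2) follows.
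\end{proof}

\begin{proof}[Proof of Corollary \ref{cl-conj}]
Let $t$ be good, and let $x,y$ lie in one member of the cover for $\epsilon$. Apply \eqref{eq-Nsuper} to $\delta_{x}$ and $\delta_{y}$ and compare with \eqref{eq-sub}. Dividing by $\tau$ and using \eqref{eq-entropy}, we obtain
\[
\frac{2}{N'}\big(f_{t}(x)-f_{t}(y)\big)^{2}\leq\epsilon\,d_{t}^{2}(x,y).
\]
Since $\epsilon$ is arbitrary and $X$ is geodesic, $f_{t}$ is constant. By continuity, this holds for every $t$. By Theorem \ref{thm-smooth}(2), $\Phi_{t}$ is then independent of $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cl-unique}]
By Theorem \ref{thm-smooth} and the Myers--Steenrod theorem, the two flows are isometric to smooth Ricci flows on one closed manifold that agree at one time. These agree at later times by \cite{H82} and at earlier times by \cite{K10}.
\end{proof}

\section{Proof of Theorem \ref{thm-weak}}\label{sec-weak}

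Condition \textbf{(W2)} asks for only one transport between two open sets, and this transport may be arbitrarily thin. We create such transports by a deformation near a geodesic.

\begin{lm}\label{lm-tube}
Let $(\M,g,f)$ be as in Theorem \ref{thm-weak}. Let $\gamma:[0,\ell]\rightarrow\M$ be a unit speed geodesic that remains minimizing when slightly prolonged at both ends. For every small $\kappa>0$, there is a smooth pair $(\tilde g,\tilde f)$ with $\Ric_{N}>0$ such that:
\begin{enumerate}
\item $\tilde g$ is arbitrarily close to $g$ in $\mathcal{C}^{0}$, and $e^{-\tilde f}\vol_{\tilde g}$ is arbitrarily close to $e^{-f}\vol_{g}$ in total variation.
\item $\gamma$ is a unit speed geodesic of $\tilde g$ with the same minimizing property, $\tilde f\circ\gamma$ is constant, and all planes containing $\gamma'$ have sectional curvature $\kappa$.
\end{enumerate}
\end{lm}

\begin{proof}[Proof of Lemma \ref{lm-tube}]
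Choose open intervals with $[0,\ell]\subset J\Subset J'$ such that $\gamma$ is minimizing on a neighborhood of $\overline{J'}$. In Fermi coordinates $(s,y)\in\R\times\R^{n-1}$,
\[
g=ds^{2}+|dy|^{2}+\BigO(|y|^{2}),\qquad g_{ss}=1-R_{s}(y,y)+\BigO(|y|^{3}),
\]
where $R_{s}$ is the Jacobi operator. Choose a smooth function $k(s)$, positive on $J'$ and zero elsewhere, with $f\circ\gamma+k$ constant on $J$. Note that $|k'|^{2}\leq Ck$. For symmetric matrices $B_{s}$ and a number $\theta\in[0,1]$, put
\[
Q_{\theta}(s)=\tr(R_{s}-\theta B_{s})+(f\circ\gamma+\theta k)''-\frac{((f\circ\gamma+\theta k)')^{2}}{N-n}.
\]
Then $Q_{0}=\Ric_{N}(\gamma',\gamma')>0$, and near the ends of $J'$ the choice $B=0$ gives $Q_{1}>0$. By a partition of unity, we can choose $B$ smooth and compactly supported in $J'$, with $R-B=\kappa\,\mathrm{Id}$ on $J$ and $Q_{1}>0$ everywhere. By concavity in $\theta$, $Q_{\theta}$ has a positive lower bound.

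\vskip0.2cm
\textit{Step 1: the deformation.} For $0<\lambda\ll\eta\ll1$, define
\[
\varrho^{2}=|y|^{2}+\lambda^{2},\qquad\theta=(\lambda/\varrho)^{2\eta},\qquad\beta=\eta k\theta\varrho^{-2},
\]
\[
h=-\frac{8\beta}{n-2}\big(|y|^{2}|dy|^{2}-(y\cdot dy)^{2}\big),
\]
and
\begin{equation}\label{eq-deform}
\tilde g=g+\zeta\big(\theta B_{s}(y,y)\,ds^{2}+h\big),\qquad\tilde f=f+\zeta k\theta.
\end{equation}
Here $\zeta(y)$ is a cutoff, equal to $1$ for $|y|\leq\eta/4$ and supported in $|y|\leq\eta/2$. Constants below are independent of $\eta$ and $\lambda$. We have $|\tilde g-g|\leq C\eta$, and $\tilde f-f$ is bounded and supported in a tube of radius $\eta$. This gives (1). Since $\tilde g-g$ vanishes to second order on the axis and $h$ is purely transversal, $\gamma$ remains a geodesic, with Jacobi operator $R-B$. This gives (2), except for the minimizing property.

\vskip0.2cm
\textit{Step 2: the curvature.} On $|y|\geq\eta/4$, the deformation tends to zero in $\mathcal{C}^{2}$ as $\lambda\rightarrow0$. So we may assume $\zeta=1$ and $\varrho\leq\eta$. We have
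\[
|\partial^{j}\theta|\leq C\eta\theta\varrho^{-j}\quad(j=1,2),\qquad|\partial^{j}h|\leq C\eta\varrho^{-j}\quad(j=0,1,2).
\]
The metric $\bar g=\tilde g-h$ differs from the Euclidean metric by a tensor whose $j$-th derivatives are $\BigO(\varrho^{2-j})$ for $j\leq2$. The coordinate formula for the Ricci tensor therefore gives
\[
\Ric(\tilde g)=\Ric(\bar g)+\Ric(ds^{2}+|dy|^{2}+h)+\BigO(\eta).
\]
The $ss$ component of $\Ric(\bar g)-\Ric(g)$ is $-\theta\tr B+\BigO(\eta)$. Its other components are $\BigO(k\theta)$, as $k$ is bounded below on the support of $B$. For $ds^{2}+|dy|^{2}+h$, the $ss$ component of the Ricci tensor is $\BigO(\eta)$, the mixed components are $\BigO(\eta\theta|k'|/\varrho)$, and the transversal part is $\Ric(|dy|^{2}+h)+\BigO(\eta)$.

Write $r=|y|$ and $x=r^{2}/\varrho^{2}\in[0,1)$. The metric $|dy|^{2}+h$ is a warped product over $S^{n-2}$, with warping function $\varphi=r\big(1-\frac{8}{n-2}\eta k\theta x\big)^{1/2}$. Since $r\partial_{r}x=2x(1-x)$, we have, up to $\BigO(\eta\beta)$,
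\[
-\frac{\varphi_{rr}}{\varphi}=\frac{8\beta}{n-2}(1-x)(3-4x),\qquad\frac{1-\varphi_{r}^{2}}{\varphi^{2}}=\frac{8\beta}{n-2}(3-2x).
\]
Up to the same error, the transversal Hessian of $k\theta$ has radial eigenvalue $(4x-2)\beta$ and spherical eigenvalue $-2\beta$. The leading radial and spherical eigenvalues of its sum with $\Ric(|dy|^{2}+h)$ are thus $\beta$ times
\begin{gather*}
8(1-x)(3-4x)+4x-2=32x^{2}-52x+22\geq\tfrac78,\\
\tfrac{8}{n-2}\big[(1-x)(3-4x)+(n-3)(3-2x)\big]-2\geq\tfrac74.
\end{gather*}
In the second line we used $(1-x)(3-4x)\geq-\frac1{16}$ and $n\geq4$.

It remains to account for the other terms involving $\tilde f$. The Christoffel symbols of $\tilde g$ are $\BigO(\eta)$, except for the purely transversal ones, which are $\BigO(\eta+\beta\varrho)$. Those with two lower indices $s$ are $\BigO(\varrho)$. Also $\partial_{y}(k\theta)=\BigO(\beta\varrho)$ and $\beta\varrho^{2}\leq C\eta$. Consequently, the $ss$ component of $\Ric_{N}$ changes by $Q_{\theta}-Q_{0}+\BigO(\eta)$, with $\theta$ evaluated at the point. The mixed components change by
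\[
\BigO\big(\eta+k\theta+|k'|\theta+\eta\theta|k'|/\varrho+\beta\varrho\big)=\BigO\big(\eta+\sqrt{\eta\beta}\big).
\]
The transversal errors are $\BigO(\eta+k\theta+\eta\beta+\beta\varrho)=\BigO(\eta+\eta\beta)$. Here we used $\varrho\leq\eta$ and $|k'|^{2}\leq Ck$. By the Cauchy--Schwarz inequality, for small $\eta$,
\begin{equation}\label{eq-RicN}
\Ric_{N}(\tilde g,\tilde f)\geq\Ric_{N}(g,f)+(Q_{\theta}-Q_{0})\,ds^{2}+\tfrac12\beta|dy|^{2}-C\sqrt{\eta}\,g.
\end{equation}

Fix $c>0$ with $\Ric_{N}(g,f)\geq3cg$. Where $|Q_{\theta}-Q_{0}|\leq c$, the right side of \eqref{eq-RicN} is positive for small $\eta$. Elsewhere $k\theta$ has a positive lower bound, because $Q_{\theta}-Q_{0}$ is continuous in $(\theta,s)$ and vanishes where $k\theta=0$. There $\beta\geq1/(C\eta)$, while the $ss$ component is $Q_{\theta}+\BigO(\sqrt{\eta})$ and the mixed components are bounded. So the right side is again positive for small $\eta$.

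\vskip0.2cm
\textit{Step 3: the minimizing property.} Since $\gamma$ has no conjugate points on $\overline{J'}$ for $g$, the equation $S'+S^{2}+R=0$ has a symmetric solution on $\overline{J}$. Perturbing it, we find $S_{0}$ with $S_{0}'+S_{0}^{2}+R<0$ on $\overline{J}$. For small $\kappa$, the matrix $S_{1}=-\sqrt{2\kappa}\tan(\sqrt{2\kappa}\,s)\,\mathrm{Id}$ satisfies $S_{1}'+S_{1}^{2}+\kappa<0$ there. Put
\[
S=(1-\zeta\theta)S_{0}+\zeta\theta S_{1},\qquad F=s+\tfrac12S(y,y).
\]
For small $\lambda$ we have $|y||\partial(\zeta\theta)|\leq C\eta$, and so
\[
|dF|^{2}_{\tilde g}=1+\big(\partial_{s}S+S^{2}+R-\zeta\theta B\big)(y,y)+\BigO(\eta|y|^{2}+|y|^{3}).
\]
By convexity of $S\mapsto|Sy|^{2}$, this is at most $1$ on a tube over $J$ whose radius is independent of small $\eta$ and $\lambda$. Take two points of $\gamma(J)$, one beyond each end of $\gamma([0,\ell])$. Their $g$-minimizing geodesic is unique, so for small $\eta$ every $\tilde g$-minimizing geodesic between them lies in this tube. Its length is then at least the increment of $F$, which is the length along $\gamma$. This completes the proof.
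\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-weak}]
Consider pairs $(g',\m')$ of a continuous metric and a probability measure on $\M$. They form a complete metric space, with the distance $\sup|\log(g'/g'')|$ on metrics and total variation on measures. Let $\mathcal{X}$ be the closure of the smooth pairs with $\Ric_{N}>0$. Every element of $\mathcal{X}$ has full support by volume comparison, and is an $\RCD(0,N)$ space by stability \cite{EKS15}. In such a space, absolutely continuous measures are joined by a unique Wasserstein geodesic \cite{GRS16}. If their entropies are finite, then $e^{-E/N}$ is concave along it \cite{EKS15}. So $E$ is convex and continuous with $E''\geq(E')^{2}/N$, which gives \textbf{(W1)}.

For $x\neq y$ and $\epsilon>0$, let $\mathcal{U}(x,y,\epsilon)\subset\mathcal{X}$ be the set of pairs with the following property. There are probability measures $\mu^{0},\mu^{1}$ with bounded densities, supported in $B_{g}(x,\epsilon)$ and $B_{g}(y,\epsilon)$, whose geodesic satisfies
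\[
D:=E(0)+E(1)-2E(\tfrac12)<\epsilon.
\]

This set is open. Indeed, let $(g_{j},\m_{j})$ converge in $\mathcal{X}$ to one of its elements. Multiply $\m_{j}$ by bounded Borel densities of $\mu^{0}$ and $\mu^{1}$ that vanish off their supports, and normalize. The entropies of these endpoints converge. By uniqueness of the geodesic, their midpoints converge weakly to $\mu^{1/2}$. The relative entropy is jointly lower semicontinuous, so $\limsup D_{j}\leq D<\epsilon$.

The set is also dense. Given a smooth pair with $\Ric_{N}>0$, take a minimizing geodesic from $x$ to $y$ and shorten it slightly at both ends. Apply Lemma \ref{lm-tube} to the resulting $\gamma$, and normalize the measure. In the new metric, choose a smooth $\phi$ with $\nabla\phi=\ell\gamma'(0)$ and $\Hess\phi=0$ at $\gamma(0)$, and put $T_{a}(z)=\exp_{z}(a\nabla\phi)$. For small $\kappa$, the Hessian of $\frac12d^{2}(\cdot,\gamma(\ell))$ at $\gamma(0)$ is positive, with eigenvalues $1$ and $\sqrt{\kappa}\ell\cot(\sqrt{\kappa}\ell)$. For $z$ in a small ball about $\gamma(0)$, the function $\phi+\frac12d^{2}(\cdot,T_{1}z)$ is therefore convex on that ball and has its minimum at $z$. By Kantorovich duality, $\mu^{a}=(T_{a})_{*}\mu^{0}$ is a Wasserstein geodesic for every $\mu^{0}$ supported there. Let $\mu^{0}$ be the normalized measure of a ball shrinking to $\gamma(0)$. Since the weight is constant along $\gamma$, the Jacobi equation gives
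\[
E(a)-E(0)\longrightarrow-(n-1)\log\cos(a\sqrt{\kappa}\ell).
\]
Hence $D<\epsilon$ if $\kappa$ and the ball are small.

\vskip0.2cm
Let $x\neq y$ range over a countable dense subset of $\M$, and let $j\in\mathbb{N}$. By Baire's theorem, the intersection of all $\mathcal{U}(x,y,1/j)$ is dense in $\mathcal{X}$. We claim that its elements satisfy \textbf{(W2)} with the trivial cover.

Given $V_{0},V_{1}$, choose distinct $x\in V_{0}$ and $y\in V_{1}$ in the countable set. There is $b\in(0,\frac14)$ such that, for all large $j$, the geodesic provided by $\mathcal{U}(x,y,1/j)$ has $\mu^{b}$ supported in $V_{0}$ and $\mu^{1-b}$ supported in $V_{1}$. Moreover, $W(\mu^{b},\mu^{1-b})$ is bounded below independently of $j$. By convexity,
\[
E'((1-b)-)-E'(b+)\leq\frac{E(0)+E(1)-E(b)-E(1-b)}{b}\leq\frac{D}{b}<\frac{1}{jb}.
\]
Restricting to $[b,1-b]$ and taking $j$ large proves the claim.

Finally, a continuous metric $g'$ has Hausdorff dimension $n$ and Hausdorff measure $\vol_{g'}$. The pairs for which $\m'$ is a multiple of $\vol_{g'}$ form a closed subset of $\mathcal{X}$. If $f$ is not constant, this subset does not contain $(g,e^{-f}\vol_{g})$, and the last assertion follows.
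\end{proof}

\end{document}
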